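\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\claimend}{\hfill{\tiny($\Box$)}\medskip}

\begin{document}

\title{The Optimal Error Term in the Bollob\'as--Scott\\ Bisection Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bisection splits the vertices of a graph into two parts of equal size, up to one vertex. In a maximum cut, every vertex $v$ has at least $d(v)/2$ neighbours in the opposite part, and Bollob\'as and Scott conjectured that some bisection does almost as well. We determine the order of the unavoidable loss. A standard random argument gives every graph of order $n$ a bisection in which each vertex loses $O(\sqrt{d(v)\log n})$ neighbours. We prove that this is best possible, throughout the range of minimum degrees from $\log n$ to a small power of $n$. We also show that no function of the form $o(d(v))$ bounds the loss. This disproves the weak Bollob\'as--Scott conjecture of Ji, Ma, Yan and Yu, and shows that the bound $d(v)/4-o(d(v))$ of Ma and Wu cannot be raised to $d(v)/2-g(d(v))$ for any sublinear function $g$. The same results hold for the neighbours of a vertex in its own part.
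\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{bisection} of a graph $G=(V,E)$ is a partition $(X,Y)$ of $V$ with $\big||X|-|Y|\big|\le 1$. The sets $X$ and $Y$ are its \emph{parts}. We write $d(v)$ for the degree of a vertex $v$, $N(v)$ for its neighbourhood, and $\Delta$ for the maximum degree of $G$.

How much worse can the best bisection be than the best unrestricted cut? For the total weight of a graph of bounded degree, the extremal answer is that nothing is lost. Following Lee, Loh and Sudakov \cite{LLS}, Gerke, Gutin, Yeo and Zhou \cite{GGYZ} conjectured that the sharp lower bound for maximum weight cuts in terms of $\Delta$ remains valid for bisections. They proved this for even $\Delta$ and for $\Delta=3$. The unweighted case was then settled by Guo and Gutin \cite{GG}, and the full conjecture in \cite{GGYZ2}. Wu and Zeng \cite{WZ} proved the conjecture of \cite{GGYZ} on triangle-free subcubic graphs.

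A maximum cut also has a local property: every vertex $v$ has at least $d(v)/2$ neighbours in the opposite part. Bollob\'as and Scott \cite[Conjecture 8]{BS} conjectured that every graph has a bisection in which every vertex has at least $(d(v)-1)/2$ such neighbours. Ji, Ma, Yan and Yu \cite{JMYY} found complete multipartite graphs that narrowly miss this bound, and proposed the following weak version.

\begin{conjecture}[\cite{JMYY}]\label{cj:weak}
There is a constant $c$ such that every graph has a bisection in which every vertex $v$ has at least $d(v)/2-c$ neighbours in the opposite part.
\end{conjecture}

The first general result towards Conjecture \ref{cj:weak} is due to Ma and Wu.

\begin{theorem}[\cite{MW}]\label{thm:MW}
Every graph has a bisection in which every vertex $v$ has at least $d(v)/4-o(d(v))$ neighbours in the opposite part. It also has one in which every vertex has at least that many neighbours in its own part.
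\end{theorem}

Ma and Wu asked whether $1/4$ can be replaced by $1/2$. In Section \ref{sec:sublinear}, we show that Conjecture \ref{cj:weak} is false, and that it stays false when $c$ is replaced by any sublinear function of the degree.

\begin{theorem}\label{thm:sublinear}
Let $g$ be a function with $g(d)/d\to 0$ as $d\to\infty$. There are bipartite graphs of arbitrarily large minimum degree in which every bisection has a vertex $v$ with fewer than $d(v)/2-g(d(v))$ neighbours in the opposite part. The same holds with ``its own part'' in place of ``the opposite part''.
\end{theorem}

Thus a sublinear error term has to involve a global parameter of the graph. A standard application of the Local Lemma gives the following bound.

\begin{proposition}\label{prop:upper}
Every graph with $\Delta\ge 2$ has a bisection in which every vertex $v$ has at least $d(v)/2-2\sqrt{d(v)\ln\Delta}$ neighbours in each part.
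\end{proposition}

Proposition \ref{prop:upper} controls both parts at once, and for this two-sided problem its sharpness is a classical fact of discrepancy theory. The one-sided problem looks much easier, since without the balance condition it can be solved with no error at all. Our main result, proved in Section \ref{sec:optimal}, is that under the balance condition the two problems have the same order of error.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for every sufficiently large $n$ and every integer $k$ with $\ln n\le k\le n^{c}$. There is a graph of order $n$, with every degree either between $k$ and $20k$ or at least $n^{0.99}$, in which every bisection has a vertex $v$ with at most
\[
\frac{d(v)}{2}-c\sqrt{d(v)\ln n}
\]
neighbours in the opposite part. The same holds with ``its own part'' in place of ``the opposite part''.
\end{theorem}

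Our constructions use the fact that the permitted relative error becomes smaller as the degree grows. The question of Ma and Wu also has a weaker reading, with one relative error for all vertices. This is the form in which Theorem \ref{thm:MW} is proved in \cite{MW}. We do not settle it, and we expect it to have a positive answer.

\begin{conjecture}\label{cj:uniform}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that every graph has a bisection in which every vertex $v$ has at least $(1/2-\varepsilon)d(v)-c_\varepsilon$ neighbours in the opposite part.
\end{conjecture}

Two ingredients of our constructions come from earlier work. Ji, Ma, Yan and Yu \cite{JMYY} used the constraint imposed by twin vertices that lie in different parts. Incidence graphs of set systems are the usual obstruction to two-sided degree conditions; see K\"uhn and Osthus \cite{KO}. Our contribution is a way to turn a single badly split set of such a system into an imbalance of the whole partition.

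A \emph{colouring} is a map $x:V\to\{-1,1\}$. For $A\subseteq V$, let $x(A)=\sum_{v\in A}x(v)$. The set $A$ is \emph{monochromatic} if $|x(A)|=|A|$, and \emph{mixed} otherwise. To \emph{join} two disjoint sets means to add all edges between them.

\section{Conjecture \ref{cj:weak} with a sublinear error term}\label{sec:sublinear}

We treat the two versions of the problem together. Fix $\omega\in\{-1,1\}$. Given a partition $(X,Y)$, call a neighbour of $v$ \emph{good} if it lies in the opposite part (when $\omega=-1$) or in the same part as $v$ (when $\omega=1$).

Each of our graphs comes with a partition $V=P\cup Q$ in which $P$ is independent. The set $P$ will be small, and will consist of the vertices of large degree. For a colouring $x$, define
\[
h(v)=\begin{cases}
x(N(v)) & \text{if } v\in P,\\
x(N(v)\cap P)+\omega\, x(N(v)\cap Q) & \text{if } v\in Q.
\end{cases}
\]
Every vertex $v$ is given a \emph{threshold} $\theta(v)>0$. All vertices of $P$ have the same threshold, a positive integer $\tau$. A colouring is \emph{stable} if $x(v)h(v)>-\theta(v)$ for every vertex $v$.

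\begin{lemma}\label{lem:translate}
Suppose that every stable colouring satisfies $|x(Q)|>|P|+1$. Then every bisection has a vertex $v$ with at most $(d(v)-\theta(v))/2$ good neighbours.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a bisection. Let $x$ take the values $1,-1,\omega,-\omega$ on $X\cap Q$, $Y\cap Q$, $X\cap P$, $Y\cap P$, respectively. Each good neighbour of $v$ contributes $1$ to $x(v)h(v)$, and each other neighbour contributes $-1$. So $v$ has exactly $(d(v)+x(v)h(v))/2$ good neighbours. Since $|x(Q)|\le |P|+1$, the colouring $x$ is not stable, and the lemma follows.
\end{proof}

A \emph{block} is a non-empty subset of $P$ or of $Q$ whose vertices have the same neighbourhood and the same threshold. For a block $A$, we write $h(A)$ and $\theta(A)$ for the common values of $h$ and $\theta$. We will use the next observation throughout, usually without reference.

\begin{observation}\label{obs:block}
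Let $x$ be stable and let $A$ be a block. If $|h(A)|\ge\theta(A)$, then $A$ is monochromatic and its colour is the sign of $h(A)$. In particular, if $A$ is mixed, then $|h(A)|<\theta(A)$.
\end{observation}

Both constructions rely on the following lemma.

\begin{lemma}\label{lem:sum}
Let $S\subseteq P$ be non-empty, let $K_1,\dots,K_L\subseteq S$, and let $T_1,\dots,T_L\subseteq Q$ be disjoint. Suppose that each $v\in S$ has neighbourhood $\bigcup_{i:\,v\in K_i}T_i$. Let $x$ be stable, and let $\mathcal I$ be a set of indices such that every $i\in\mathcal I$ satisfies $|x(T_i)|<\tau$ or $x(T_i)x(K_i)<0$. Then
\[
\sum_{i\in\mathcal I}|x(T_i)|\le |S|\sum_{i\notin\mathcal I}|T_i|+3|S|L\tau .
\]
\end{lemma}

\begin{proof}
By stability,
\[
\sum_{i=1}^L x(T_i)x(K_i)=\sum_{v\in S}x(v)h(v)>-|S|\tau .
\]
A term with $i\notin\mathcal I$ is at most $|S||T_i|$. Since $x(K_i)$ is an integer, a term with $i\in\mathcal I$ is at most $-|x(T_i)|+(|S|+1)\tau$. Finally, $L(|S|+1)+|S|\le 3|S|L$.
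\end{proof}

The next theorem is stronger than Theorem \ref{thm:sublinear}. If almost half of the neighbours of each vertex of large degree are to be good, then no proportion above $1/3$ can be guaranteed for the other vertices.

\begin{theorem}\label{thm:third}
For all integers $a\ge 2$ and $r\ge 1$ there is an $\varepsilon>0$ such that, for every sufficiently large $\tau$, there is a bipartite graph with partite sets $P$ and $Q$ and the following properties.
\begin{description}
\item[(i)] The degrees in $Q$ are $r$ and $(3a+1)r$, and the degrees in $P$ are at least $\tau$.
\item[(ii)] Every bisection has a vertex $v\in Q$ with at most $\frac{a+1}{3a+1}d(v)$ good neighbours, or a vertex $v\in P$ with at most $(\frac12-\varepsilon)d(v)$ good neighbours.
\end{description}
\end{theorem}

\begin{proof}
Let $k=2ar$, let $S$ be a set of $2k$ vertices, and let $K_1,\dots,K_L$ be all its $k$-element subsets. Put $\lambda=28k$ and $n_i=\lambda^iL\tau$. For each $i$, take new disjoint sets with
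\[
|R_i|=ar,\qquad |D_i|=r,\qquad |T_i|=2n_i,\qquad |B_i|=n_i .
\]
Join $T_i$ to $K_i\cup R_i\cup D_i$, and join $B_i$ to $D_i$. Let $Q=\bigcup_i(T_i\cup B_i)$, and let $P$ consist of the remaining vertices. Then (i) holds. As $|P|$ does not depend on $\tau$, we may assume that $\tau\ge|P|+1$.

For $v\in Q$, let $\theta(v)=\frac{a-1}{3a+1}d(v)$. Thus $\theta(T_i)=(a-1)r$ and $\theta(B_i)<r$. Let $x$ be a stable colouring. Some $K_i$ is monochromatic. For this $i$ we have $|h(T_i)|\ge 2ar-ar-r=\theta(T_i)$, so $T_i$ is monochromatic. Let $j$ be the largest index for which $T_j$ is monochromatic.

\begin{claim}\label{cl:later}
If $i>j$, then $|x(T_i)|\le n_i/2$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:later}.}
Let $i>j$. Since $T_i$ is mixed, $|x(K_i)+x(R_i)+x(D_i)|<(a-1)r$, and hence $|x(K_i)+x(R_i)|<|R_i|$. If $|x(T_i)|\ge\tau$, then $R_i$ is monochromatic with the sign of $x(T_i)$, and so $x(T_i)x(K_i)<0$. Lemma \ref{lem:sum} with $\mathcal I=\{j+1,\dots,L\}$ now gives
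\[
|x(T_i)|\le 2k\cdot 4n_j+6kL\tau\le 14kn_j\le n_i/2 .
\]
This proves the claim.\claimend

Let $c_i=x(T_i)+x(B_i)=h(D_i)$. Clearly $|c_j|\ge n_j$. Suppose that $i>j$ and $|c_i|\ge\tau$. Then $D_i$ is monochromatic, hence so is $B_i$, and Claim \ref{cl:later} gives $|c_i|\ge n_i/2$. Let $m\ge j$ be the largest index with $|c_m|\ge n_m/2$. Then $|c_i|<\tau$ for all $i>m$, and therefore
\[
|x(Q)|\ge\frac{n_m}{2}-3\sum_{i<m}n_i-L\tau\ge\Big(\frac12-\frac7\lambda\Big)n_m\ge\frac{n_m}{4}>\tau\ge|P|+1 .
\]
So Lemma \ref{lem:translate} applies. For $v\in Q$ we have $(d(v)-\theta(v))/2=\frac{a+1}{3a+1}d(v)$. For $v\in P$ we have $d(v)\le|Q|\le 6\lambda^LL\tau$. Hence (ii) holds with $\varepsilon=1/(12\lambda^LL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sublinear}]
Take any $r$ such that $g(d)<d/14$ for all $d\ge r$. Let $\varepsilon$ be given by Theorem \ref{thm:third} for this $r$ and $a=2$. Choose $\tau\ge r$ so large that the theorem applies and $g(d)<\varepsilon d$ for all $d\ge\tau$. Since $\frac37=\frac12-\frac1{14}$, the resulting graph has the required property.
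\end{proof}

\section{The optimal error term}\label{sec:optimal}

We first include the short proof of Proposition \ref{prop:upper}. It uses random bisections built from pairs, as in \cite[Lemma 2.2]{GGYZ}. For the two probabilistic tools, see \cite{AS}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Split the vertices into pairs and at most one singleton. Give the two vertices of each pair opposite colours, and give the singleton a colour, making all choices independently and uniformly. The colour classes form a bisection.

The sum $x(N(v))$ is a sum of at most $d(v)$ independent uniform signs. By the Chernoff bound, the event $|x(N(v))|>4\sqrt{d(v)\ln\Delta}$ has probability at most $2\Delta^{-8}$. Each such event is independent of all but at most $2\Delta^2-1$ of the others. Since $e\cdot2\Delta^{-8}\cdot 2\Delta^2<1$, the Local Lemma gives a colouring for which none of them occurs.
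\end{proof}

The construction of Section \ref{sec:sublinear} does not give Theorem \ref{thm:main}, for two reasons. Its order is exponential in the number of sets $K_i$, and it needs one of these sets to be heavily biased. We remove the first obstacle with a binary tree of gadgets and the second with expanders.

\subsection{A graph with a forced monochromatic set}

We will use two known results.

\begin{lemma}[{\cite[Proposition 7.3.2]{MV}}]\label{lem:binomial}
Let $k$ be even, let $\xi$ have the binomial distribution with parameters $k$ and $1/2$, and let $t$ be an integer with $0\le t\le k/8$. Then $\mathbb P(\xi\ge k/2+t)\ge\frac1{15}e^{-16t^2/k}$.
\end{lemma}

\begin{lemma}[\cite{CGJ}]\label{lem:expander}
There is a constant $\alpha$ with the following property. For every even $\kappa\ge2$ and every $N\ge\kappa^2$, there is a $\kappa$-regular graph of order $N$ in which every adjacency eigenvalue except the largest has absolute value at most $\alpha\sqrt\kappa$.
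\end{lemma}

Let $C=\max\{36,8\alpha\}$. Fix a positive integer $\tau$ and positive even integers $k$ and $\sigma$ with
\begin{equation}\label{eq:range}
C\sqrt k\le\sigma\le k/200 .
\end{equation}
Let $L=2^H$ be the least power of two with $L\ge 15k\exp(10^4\sigma^2/k)$, and put $M=k^2L\tau$. Let $S$ be a set of $k$ vertices. The next lemma is the usual probabilistic lower bound for discrepancy.

\begin{lemma}\label{lem:disc}
There are sets $K_1,\dots,K_L$ with union $S$ such that every colouring $x$ of $S$ satisfies $|x(K_i)|\ge25\sigma$ for some $i$.
\end{lemma}

\begin{proof}
Choose the sets independently and uniformly among the subsets of $S$. Fix $x$, and assume by symmetry that $x(S)\ge0$. The variable $x(K_i)-x(S)/2$ is distributed as $\xi-k/2$. By Lemma \ref{lem:binomial}, $x(K_i)\ge25\sigma$ with probability at least $k/L$. So the sets fail for this $x$ with probability at most $e^{-k}$. The total probability of failure is at most $2^ke^{-k}+k2^{-L}<1$.
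\end{proof}

We now construct a graph $G_0$ with vertex set $P_0\cup Q_0$, where $S\subseteq P_0$. Take a complete binary tree of height $H$. Assign to its nodes $u$ disjoint sets $A_u\subseteq Q_0$ as follows. The set of the root is denoted by $O$ and has size $M$. If $|A_u|=m$, then the sets of the two children of $u$ have sizes $18m$ and $126m$. We denote the leaves by $1,\dots,L$.

\medskip\noindent{\bf Internal nodes.}
Let $u$ be an internal node with children $u'$ and $u''$, where $|A_u|=m$, $|A_{u'}|=18m$ and $|A_{u''}|=126m$. Add new sets $I_u,J_u^1,J_u^2$ to $P_0$ and $W_u^1,W_u^2$ to $Q_0$, with
\[
|I_u|=3\sigma,\qquad |J_u^1|=k,\qquad |J_u^2|=2k,\qquad |W_u^1|=|W_u^2|=2m .
\]
Join $I_u$ to $A_{u'}\cup A_{u''}\cup W_u^1\cup W_u^2$. For $p=1,2$, join $J_u^p$ to $W_u^p\cup A_u$.

\medskip\noindent{\bf Leaves.}
For a leaf $i$, split $A_i$ into sets $T_i$ and $B_i$ with $|T_i|=2|B_i|$. Note that $|T_i|\ge 12M\ge(6k)^2$. Add to $Q_0$ a copy $T_i'=\{v':v\in T_i\}$ of $T_i$. Add to $P_0$ new sets with
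\[
|R_i|=12\sigma,\qquad |D_i|=k,\qquad |E_i|=9k .
\]
Join $K_i\cup R_i$ to $T_i$, join $D_i$ to $T_i\cup B_i$, and join $E_i$ to $T_i\cup T_i'$. Finally, let $\Gamma_i$ be an auxiliary graph on $T_i$ given by Lemma \ref{lem:expander} with $\kappa=6k$. For each edge $vw$ of $\Gamma_i$, add to $G_0$ the edges $vw'$ and $v'w$ if $\omega=-1$, and the edges $vw$ and $v'w'$ if $\omega=1$.

\medskip
Give threshold $\sigma$ to the vertices of $Q_0$ and threshold $\tau$ to those of $P_0$. For an internal node $u$, the sets $A_u$, $I_u$, $J_u^p$ and $W_u^p$ are blocks. For a leaf $i$, so are $B_i$, $R_i$, $D_i$ and $E_i$.

\begin{theorem}\label{thm:forced}
In every stable colouring of $G_0$, the set $O$ is monochromatic.
\end{theorem}

\begin{proof}
Let $x$ be stable. For a leaf $i$, put $\mu_i=x(T_i)/|T_i|$.

\begin{claim}\label{cl:leaf}
If $|\mu_i|\le3/4$, then $|\mu_i|<1/4$ and
\begin{equation}\label{eq:leaf}
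|x(K_i)+x(R_i)+x(D_i)+12k\mu_i|<8\sigma .
\end{equation}
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:leaf}.}
We drop the index $i$. Put $N=|T|$ and $\mu'=x(T')/N$, and let $I=I_u$, where $u$ is the parent of the leaf. A vertex of $T$ has at most $8k+15\sigma\le|E|-\sigma$ neighbours outside $E$. So if $E$ were monochromatic, then every vertex of $T$ would have the colour of $E$. Hence $E$ is mixed, and
\begin{equation}\label{eq:tie}
|\mu+\mu'|<\tau/N\le 1/k^2 .
\end{equation}
In particular, each colour occurs at least $N/10$ times in each of $T$ and $T'$.

Let $\mathbf A$ be the adjacency matrix of $\Gamma$. Let $y\in\{-1,1\}^T$ have mean $\nu$, and let $U\subseteq T$ have size at least $N/10$. As $y-\nu\mathbf 1$ is orthogonal to $\mathbf 1$ and has norm at most $\sqrt N$,
\begin{equation}\label{eq:mixing}
\Big|\frac1{|U|}\sum_{v\in U}(\mathbf Ay)_v-6k\nu\Big|
=\frac{|\mathbf 1_U^{\mathsf T}\mathbf A(y-\nu\mathbf 1)|}{|U|}
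\le\alpha\sqrt{6k}\sqrt{\frac N{|U|}}\le\sigma .
\end{equation}
Put $b=x(K)+x(R)+x(D)+x(I)+x(E)$ and
\[
(f,f')=\begin{cases}
(b-6k\mu',\ x(E)-6k\mu) & \text{if }\omega=-1,\\
(b+6k\mu,\ x(E)+6k\mu') & \text{if }\omega=1.
\end{cases}
\]
By \eqref{eq:mixing}, the average of $h$ over either colour class of $T$ is within $\sigma$ of $f$. By stability, $h>-\sigma$ on the positive class and $h<\sigma$ on the negative class. Thus $|f|<2\sigma$. The same argument for $T'$ gives $|f'|<2\sigma$. For both values of $\omega$,
\[
f-f'=x(K)+x(R)+x(D)+12k\mu+x(I)-6k(\mu+\mu') .
\]
Now \eqref{eq:leaf} follows from $|x(I)|\le3\sigma$ and \eqref{eq:tie}. It implies $12k|\mu|<2k+20\sigma<3k$, and so $|\mu|<1/4$.\claimend

Call a node $u$ \emph{biased} if $|x(A_u)|\ge|A_u|/6$.

\begin{claim}\label{cl:gap}
Every leaf $i$ is biased or satisfies $|x(A_i)|<\tau$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:gap}.}
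Suppose that $|x(A_i)|\ge\tau$. Then $D_i$ is monochromatic, so $|h(B_i)|\ge k-3\sigma\ge\sigma$. Hence $B_i$ is monochromatic and $|x(B_i)|=|T_i|/2$. By Claim \ref{cl:leaf}, either $|\mu_i|<1/4$ or $|\mu_i|>3/4$. In both cases $|x(A_i)|\ge|T_i|/4=|A_i|/6$.\claimend

\begin{claim}\label{cl:gate}
If $u$ is an internal node and $A_u$ is mixed, then
\[
|x(A_{u'})+x(A_{u''})-2x(A_u)|<3\tau .
\]
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:gate}.}
We drop the index $u$ from $I_u$, $J_u^p$ and $W_u^p$. Suppose that $J^p$ is mixed. Then $|x(W^p)+x(A_u)|<\tau$. As $|W^p|\ge|A_u|+\tau$, the block $W^p$ is mixed too. Thus, if $J^p$ is mixed, then
\begin{equation}\label{eq:J}
|x(W^p)+x(A_u)|<\tau\qquad\text{and}\qquad|x(I)+x(J^p)|<\sigma .
\end{equation}
The mixed block $A_u$ has at most $3\sigma$ neighbours outside $J^1\cup J^2$, so
\begin{equation}\label{eq:JJ}
|x(J^1)+x(J^2)|<4\sigma .
\end{equation}
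Hence $|x(J^2)|<k+4\sigma<2k$, and $J^2$ is mixed. By \eqref{eq:J}, $|x(J^2)|<4\sigma$. By \eqref{eq:JJ}, $|x(J^1)|<8\sigma<k$, and $J^1$ is mixed. Now \eqref{eq:J} for $p=1,2$ and \eqref{eq:JJ} give $2|x(I)|<6\sigma$. So $I$ is mixed, and
\[
|x(A_{u'})+x(A_{u''})+x(W^1)+x(W^2)|<\tau .
\]
Combining this with the first inequality of \eqref{eq:J} for $p=1,2$ proves the claim.\claimend

Let the leaves have height $0$. Call a node $u$ of height $j$ \emph{neutral} if $|x(A_u)|<(2j+1)\tau$ and $|x(A_i)|<\tau$ for every leaf $i$ of the subtree rooted at $u$.

\begin{claim}\label{cl:tree}
Every node is biased or neutral. Moreover, an internal node $u$ for which $A_u$ is mixed is neutral.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:tree}.}
We use induction on the height. For leaves, this is Claim \ref{cl:gap}. Let $u$ have height $j\ge1$, and put $m=|A_u|$. Note that $m\ge M\ge(2j+2)\tau$. If $A_u$ is monochromatic, then $u$ is biased. Otherwise, Claim \ref{cl:gate} gives
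\[
|x(A_{u'})+x(A_{u''})|<2m+3\tau .
\]
If $u''$ were biased, the left-hand side would be at least $21m-18m\ge 2m+3\tau$. So $u''$ is neutral. If $u'$ were biased, the left-hand side would be at least $3m-(2j-1)\tau\ge2m+3\tau$. So $u'$ is neutral as well. By Claim \ref{cl:gate}, $|x(A_u)|<(2j-1)\tau+3\tau/2$, and hence $u$ is neutral.\claimend

Now suppose, for a contradiction, that $O$ is mixed. By Claim \ref{cl:tree}, every leaf $i$ satisfies $|x(T_i)+x(B_i)|<\tau$. Then $|x(T_i)|\le|B_i|+\tau\le\frac34|T_i|$, so Claim \ref{cl:leaf} applies. It gives $|x(T_i)|<|B_i|/2$, and hence $|x(B_i)|<|B_i|/2+\tau\le|B_i|$. Thus $B_i$ is mixed, which implies $|x(D_i)|<4\sigma$. By \eqref{eq:leaf},
\begin{equation}\label{eq:final}
|x(K_i)+x(R_i)+12k\mu_i|<12\sigma=|R_i|\qquad\text{for every }i .
\end{equation}
If $|x(T_i)|\ge\tau$, then $R_i$ is monochromatic with the sign of $\mu_i$, and \eqref{eq:final} forces $x(T_i)x(K_i)<0$. So Lemma \ref{lem:sum} applies with $\mathcal I=\{1,\dots,L\}$, and gives $|x(T_i)|\le3kL\tau$ for every $i$. Consequently $12k|\mu_i|\le36k^2L\tau/M=36\le\sigma$. By \eqref{eq:final}, $|x(K_i)|<25\sigma$ for every $i$, contrary to Lemma \ref{lem:disc}.
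\end{proof}

\subsection{From a monochromatic set to an unbalanced partition}

The set $O$ is a small part of $G_0$, so the other vertices could compensate for it. Two more blocks prevent this.

\begin{theorem}\label{thm:general}
Let $k$, $\sigma$, $\tau$ and $L$ be as above, and let $n\ge L^{11}\tau$. There is a graph of order $n$ with vertex set $P\cup Q$ and the following properties.
\begin{description}
\item[(i)] The degrees in $Q$ lie between $k$ and $19k$, and the degrees in $P$ are at least $\tau$.
\item[(ii)] Every bisection has a vertex $v\in Q$ with at most $d(v)/2-\sigma/4$ good neighbours, or a vertex $v\in P$ with at most $d(v)/2-\tau/2$ good neighbours.
\end{description}
\end{theorem}

\begin{proof}
Add to $G_0$ a set $Z$ of $k$ new vertices, and put $P=P_0\cup Z$. Then $|P|\le14kL$, and so
\begin{equation}\label{eq:P}
|P|+1\le M-\tau .
\end{equation}
The set $Q_0$ is the union of fewer than $5L$ sets $A_u$, $W_u^p$ and $T_i'$, each of size at most $126^HM\le L^7M$. As $L\ge15k$, we have $3|Q_0|+|P|\le L^{11}\tau\le n$. We can therefore add a set $F$ of at least $2|Q_0|$ new vertices to make the order exactly $n$. Put $Q=Q_0\cup F$, and join $Z$ to $Q\setminus O$.

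Every vertex of $Q$ has degree at least $k$ and at most $18k+15\sigma\le19k$. Every vertex of $P$ is joined to a set of size at least $M$. This proves (i).

Give threshold $\sigma/2$ to the vertices of $Q$ and threshold $\tau$ to those of $P$, and let $x$ be stable. If $F$ is monochromatic, then $|x(Q)|\ge|F|-|Q_0|\ge M$. Suppose that $F$ is mixed. Then $|x(Z)|<\sigma/2$, which has two consequences. First, the restriction of $x$ to $G_0$ is stable for the thresholds $\sigma$ and $\tau$, so $|x(O)|=M$ by Theorem \ref{thm:forced}. Second, $Z$ is mixed, so $|x(Q)-x(O)|<\tau$.

In both cases $|x(Q)|>M-\tau$. Now (ii) follows from \eqref{eq:P} and Lemma \ref{lem:translate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c=10^{-6}$ and let $n$ be sufficiently large. Let $k'\in\{k,k+1\}$ be even. Let $\sigma$ be the largest even integer not exceeding $10^{-4}\sqrt{k'\ln n}$, and let $\tau=2\lceil n^{0.99}\rceil$. Since $\ln n\le k'$ and $n$ is large, \eqref{eq:range} holds with $k'$ in place of $k$. The corresponding value of $L$ satisfies
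\[
L\le30k'\exp(10^4\sigma^2/k')\le 30k'n^{0.0001}\le n^{0.0002},
\]
and so $L^{11}\tau\le n$.

Take the graph given by Theorem \ref{thm:general}. Its degrees are as required, because $19k'\le20k$. For $v\in Q$ we have
\[
\sigma/4\ge 2\cdot10^{-5}\sqrt{k\ln n}\ge c\sqrt{d(v)\ln n},
\]
and for $v\in P$ we have $\tau/2\ge n^{0.99}\ge c\sqrt{d(v)\ln n}$. The two assertions of the theorem are the cases $\omega=-1$ and $\omega=1$ of Theorem \ref{thm:general}(ii).
\end{proof}

\end{document}
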